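# A short proof of the local Langlands correspondence for simple supercuspidal representations of $\mathrm{GL}_n$, $p\nmid n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adrian and Liu gave an explicit formula for the Langlands parameter of a simple supercuspidal representation of $\mathrm{GL}_n(F)$ when the residue characteristic does not divide $n$. We give a short proof of it. Like theirs, our proof assumes the existence of the correspondence. It uses no classification of supercuspidal representations, no theory of depth and no Whittaker functions. The only integral to be computed is the Fourier transform of a character of a lattice, and it serves both sides of the correspondence.

## 1. The theorem

Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$, and residue field of order $q$ and characteristic $p$. Fix a uniformizer $\varpi$. Fix an additive character $\psi$ of *level one*, that is, trivial on $\mathfrak p$ but not on $\mathfrak o$. Multiplicative characters are smooth but need not be unitary. A character of $F^\times$ is *tame* if it is trivial on $1+\mathfrak p$.

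For a finite separable extension $K/F$, we identify characters of $K^\times$ with characters of the Weil group $W_K$ by class field theory. We write $\operatorname{Ind}_{K/F}$ for induction from $W_K$ to $W_F$, and put
$$
\psi_K=\psi\circ\operatorname{Tr}_{K/F},\qquad
\varkappa_{K/F}=\det\operatorname{Ind}_{K/F}1,\qquad
\lambda_{K/F}=\frac{\varepsilon(s,\operatorname{Ind}_{K/F}1,\psi)}{\varepsilon(s,1,\psi_K)}.
$$

**The representation.** Let $G=\mathrm{GL}_n(F)$. Let $\mathfrak A$ be the set of matrices in $\mathrm M_n(\mathfrak o)$ that are upper triangular modulo $\mathfrak p$, and $\mathfrak P$ the set of those that are strictly upper triangular modulo $\mathfrak p$. Put
$$
U=1+\mathfrak P,\qquad \Pi=\begin{pmatrix}0&1_{n-1}\\ \varpi&0\end{pmatrix}.
$$
Then $\Pi^n=\varpi$, $\det\Pi=(-1)^{n-1}\varpi$ and $\mathfrak P=\Pi\mathfrak A=\mathfrak A\Pi$. For $n=1$ this notation means $\mathfrak A=\mathfrak o$, $\mathfrak P=\mathfrak p$ and $\Pi=\varpi$.

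Now let $n\ge2$. Choose a tame character $\omega$ of $F^\times$ and a complex number $\zeta$ with $\zeta^n=\omega(\varpi)$. Define a character $\chi$ of $\langle\Pi\rangle F^\times U$ by
$$
\chi\big(\Pi^jz(1+x)\big)=\zeta^j\,\omega(z)\,\psi\big(\operatorname{tr}(\Pi^{-1}x)\big)
\qquad(j\in\mathbb Z,\ z\in F^\times,\ x\in\mathfrak P).
$$
Since $\operatorname{tr}(\Pi^{-1}x)=x_{12}+\dots+x_{n-1,n}+\varpi^{-1}x_{n1}$, the restriction of $\chi$ to $U$ is the usual affine generic character. The compactly induced representation
$$
\pi=\operatorname{c-Ind}_{\langle\Pi\rangle F^\times U}^{G}\chi
$$
is irreducible and supercuspidal, with central character $\omega$ [GR, KL]. The representations obtained as $\varpi,\omega,\zeta$ vary are, by definition, the *simple supercuspidal* representations.

**The parameter.** Assume $p\nmid n$, and let $E=F(\varpi_E)$ with $\varpi_E^n=\varpi$. Then $E^\times=\langle\varpi_E\rangle\times\mu\times(1+\mathfrak p_E)$, where $\mu\subset F^\times$ is the group of $(q-1)$-th roots of unity. Define a character $\xi$ of $E^\times$ by
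$$
\xi(1+x)=\psi_E(x/\varpi_E)\ \ (x\in\mathfrak p_E),\qquad
\xi(\varpi_E)=\zeta\,\lambda_{E/F}^{-1},\qquad
\xi|_\mu=(\omega\varkappa_{E/F}^{-1})|_\mu. \tag{1}
$$
In the basis $\varpi_E^{n-1},\dots,\varpi_E,1$, multiplication by $\varpi_E$ has matrix $\Pi$. So the first condition says that $\xi$ agrees with $\chi$ on $1+\mathfrak p_E$, and $\xi$ is exactly the character $\xi_\zeta$ of [AL, §3.4].

> **Theorem.** If $p\nmid n$, the Langlands parameter of $\pi$ is $\operatorname{Ind}_{E/F}\xi$.

This is the main theorem of [AL], where $F$ has characteristic zero.

## 2. Earlier proofs, and what is new

These representations are covered by the essentially tame correspondence of Bushnell and Henniart [BH05]. The same authors treat simple supercuspidals for all $p$ in [BH14]. There they classify the supercuspidals of Swan conductor one by Bushnell–Kutzko theory [BK], and deduce a characterization by local constants (§2). They then identify the inducing field by the theory of tame lifting (§3.1). Imai and Tsushima [IT] use that characterization to describe the parameters when $p\mid n$. Mieda [Mi] gives a geometric approach.

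The most elementary earlier proof known to us is that of Adrian and Liu [AL]. It has four parts.

1. The twisted $\varepsilon$-factors of $\pi$ are computed from Rankin–Selberg integrals. This needs an explicit Whittaker function and an inductive analysis of double cosets.
2. The twisted $\varepsilon$-factors of $\operatorname{Ind}_{E/F}\xi$ are computed separately, by Gauss sums.
3. The determinant is matched using the identity $\lambda_{E/F}^n=\varkappa_{E/F}(\varpi)$.
4. The representation of $G$ attached to $\operatorname{Ind}_{E/F}\xi$ is shown to be simple supercuspidal. This uses the relation between depth and conductor [LR] and the classification of supercuspidals of depth $1/n$ from [BH14].

One can shorten this proof by quoting more of [BH14, §2], but it still rests on the classification.

**What is new here is the proof.** We start from the true parameter of $\pi$, write it as induced from an unknown character of an unknown field, and solve one equation for both. No unknown representation of $G$ ever has to be recognized, so parts 3 and 4 are replaced by one paragraph of Clifford theory (Lemma 2). Parts 1 and 2 become a single short calculation (Lemma 1), applied to $\mathrm{GL}_n(F)$ and to $\mathrm{GL}_1$ of the unknown field. The irreducibility of $\operatorname{Ind}_{E/F}\xi$, the identity in part 3, and the classification in Swan conductor one for $p\nmid n$ all come out as consequences (§6).

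The statements of the two lemmas are known, and we prove both in full. The formula in Lemma 1 is [BH14, 2.2 Lemma], and the test-function method goes back to Bushnell and Fröhlich [BF, Bu]. Lemma 2 is classical and our argument for it is the standard one; see [Ko] and [Mo] for finer results. Tame twists are used to detect $\varpi$ in [AL], [BH14] and [Xu]. Luo and Stevens [LS] also determine an inducing character by comparing local factors, for a different family, using types and Rankin–Selberg integrals.

## 3. The general facts we use

**(A) Existence of the correspondence** [HT, He, LRS]. The parameter of an irreducible supercuspidal representation $\tau$ of $G$ is an irreducible smooth $n$-dimensional representation $\sigma$ of $W_F$. Its determinant is the central character of $\tau$. For every character $\eta$ of $F^\times$,
$$
\varepsilon(s,\sigma\otimes\eta,\psi)=\varepsilon(s,\eta\tau,\psi),
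\qquad\text{where }\eta\tau=(\eta\circ\det)\otimes\tau .
$$

**(B) The definition of the right-hand side** [GJ, Theorem 3.3]; see [BH06, §23] for $n=1$. Let $\tau$ be an irreducible supercuspidal representation of $G$. If $n=1$, assume that the character $\tau$ is ramified. Then $\tau$ and its contragredient have trivial $L$-factors. For a matrix coefficient $f$ of $\tau$ and $\Phi\in C_c^\infty(\mathrm M_n(F))$, put $\check f(g)=f(g^{-1})$ and
$$
Z(s,\Phi,f)=\int_G\Phi(g)f(g)\,|\det g|^{s+\frac{n-1}2}\,dg,\qquad
\widehat\Phi(y)=\int_{\mathrm M_n(F)}\Phi(x)\,\psi(\operatorname{tr}(yx))\,dx .
$$
Here $dg$ is a Haar measure on $G$ and $dx$ is self-dual. Then
$$
Z(1-s,\widehat\Phi,\check f)=\varepsilon(s,\tau,\psi)\,Z(s,\Phi,f).
$$

**(C) Characters and induction** [BH06, 23.5, 23.6, 29.2, 29.4, 30.4]. Let $\theta$ be a character of $K^\times$. The Langlands constant $\lambda_{K/F}$ is nonzero and independent of $s$, and
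$$
\varepsilon(s,\operatorname{Ind}_{K/F}\theta,\psi)=\lambda_{K/F}\,\varepsilon(s,\theta,\psi_K),\qquad
\det\operatorname{Ind}_{K/F}\theta=\varkappa_{K/F}\cdot\theta|_{F^\times}.
$$
Let $a\ge0$ be the conductor exponent of $\theta$, and $q_K$ the order of the residue field of $K$. If $\psi_K$ has level one, then $\varepsilon(s,\theta,\psi_K)$ is a nonzero constant times $q_K^{-(a-1)s}$.

## 4. Two lemmas

The first lemma holds for every non-archimedean local field, every uniformizer and every $n\geq1$.

**Lemma 1.** *Let $\tau$ be as in* (B). *Suppose that a vector $v\ne0$ and a scalar $c$ satisfy*
$$
\tau(\Pi)v=cv,\qquad \tau(1+x)v=\psi\big(\operatorname{tr}(\Pi^{-1}x)\big)v\quad(x\in\mathfrak P).
$$
*Then, for every tame character $\eta$ of $F^\times$,*
$$
\varepsilon(s,\eta\tau,\psi)=\eta(\det\Pi)\;c\;\psi(\operatorname{tr}\Pi^{-1})\;q^{1/2-s}.
$$

*Proof.* Since $\det U\subset1+\mathfrak p$, the representation $\eta\tau$ satisfies the same hypotheses with $c$ replaced by $\eta(\det\Pi)c$. So we may assume $\eta=1$.

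Looking at one matrix entry at a time shows that the annihilator of $\mathfrak P$ under the pairing $\psi(\operatorname{tr}(yx))$ is $\mathfrak A$. As $[\mathfrak A:\mathfrak P]=q^n$, the self-dual volume of $\mathfrak P$ is $q^{-n/2}$.

Let $\Phi$ vanish outside $U$, and set $\Phi(1+x)=\psi(-\operatorname{tr}(\Pi^{-1}x))$ for $x\in\mathfrak P$. Then
$$
\widehat\Phi(y)=\psi(\operatorname{tr}y)\int_{\mathfrak P}\psi\big(\operatorname{tr}((y-\Pi^{-1})x)\big)\,dx
=\begin{cases}q^{-n/2}\,\psi(\operatorname{tr}y)&\text{if }y\in\Pi^{-1}+\mathfrak A=\Pi^{-1}U,\\[2pt] 0&\text{otherwise.}\end{cases}
$$

Choose a matrix coefficient $f(g)=\langle\tau(g)v,\check v\rangle$ with $f(1)=1$, and normalize $dg$ so that $U$ has volume $1$. Then $\Phi f$ is the characteristic function of $U$, so $Z(s,\Phi,f)=1$.

For $y=\Pi^{-1}(1+x)$ with $x\in\mathfrak P$, we have $|\det y|=q$ and $\check f(y)=c\,\psi(-\operatorname{tr}(\Pi^{-1}x))$. Hence $\widehat\Phi\check f$ takes the constant value $q^{-n/2}c\,\psi(\operatorname{tr}\Pi^{-1})$ on $\Pi^{-1}U$. By (B),
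$$
\varepsilon(s,\tau,\psi)=Z(1-s,\widehat\Phi,\check f)
=q^{-n/2}\,c\,\psi(\operatorname{tr}\Pi^{-1})\,q^{1-s+\frac{n-1}{2}}
=c\,\psi(\operatorname{tr}\Pi^{-1})\,q^{1/2-s}.\qquad\square
$$

**Lemma 2.** *Let $\sigma$ be an irreducible smooth representation of $W_F$ of dimension $n$ prime to $p$. Then $\sigma\cong\operatorname{Ind}_{K/F}\theta$ for some extension $K/F$ of degree $n$ and some character $\theta$ of $K^\times$.*

*Proof.* Write $\sigma\cong\operatorname{Ind}_{K/F}\rho$ with $\dim\rho$ as small as possible. Then $\rho$ is irreducible and $\dim\rho$ divides $n$. The wild inertia and inertia groups $P\subset I$ of $K$ are normal in $W_K$ and have finite image under $\rho$. The restriction of $\rho$ to each of them is isotypic. Otherwise $\rho$ would be induced from the stabilizer of an isotypic component, a proper open subgroup of finite index, contradicting minimality.

As $\rho(P)$ is a $p$-group, the dimension of the irreducible constituent of $\rho|_P$ is a power of $p$. It also divides $n$, so it is $1$, and $\rho(P)$ consists of scalars. Since $\rho(I)/\rho(P)$ is cyclic, $\rho(I)$ is abelian. As $\rho|_I$ is isotypic, $\rho(I)$ also consists of scalars. Since $W_K/I$ is cyclic, $\rho(W_K)$ is abelian. Hence $\dim\rho=1$. $\square$

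## 5. Proof of the theorem

Let $\sigma$ be the parameter of $\pi$. By (A) and Lemma 2, $\sigma\cong\operatorname{Ind}_{K/F}\theta$ with $[K:F]=n$. Write $N$ and $\operatorname{Tr}$ for the norm and trace of $K/F$. The character $\psi_K$ has level one, because $\operatorname{Tr}\mathfrak p_K\subset\mathfrak p$ and $\operatorname{Tr}\mathfrak o_K\supset n\mathfrak o=\mathfrak o$.

Lemma 1 applies to $\pi$ with $c=\zeta$: take for $v$ the function $\chi$ extended by zero to $G$. Also $\operatorname{tr}\Pi^{-1}=0$, as $n\ge2$. Since $\sigma\otimes\eta\cong\operatorname{Ind}_{K/F}(\theta\cdot(\eta\circ N))$, facts (A) and (C) give
$$
\lambda_{K/F}\;\varepsilon\big(s,\theta\cdot(\eta\circ N),\psi_K\big)=\eta(\det\Pi)\,\zeta\,q^{1/2-s}
\qquad\text{for all tame }\eta. \tag{2}
$$
We now solve for $K$ and $\theta$.

**Step 1: vary $s$.** Let $a$ be the conductor exponent of $\theta$. By (C), equation (2) with $\eta=1$ gives $q_K^{a-1}=q$. As $q_K$ is a power of $q$, this forces $q_K=q$ and $a=2$.

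Thus $K/F$ is totally ramified, and $x\mapsto\theta(1+x)$ is a nontrivial character of $\mathfrak p_K/\mathfrak p_K^2$. So there is a uniformizer $b$ of $K$ with
$$
\theta(1+x)=\psi_K(x/b)\qquad(x\in\mathfrak p_K), \tag{3}
$$
and we are free to multiply $b$ by any element of $1+\mathfrak p_K$.

Equation (3) is the hypothesis of Lemma 1 for the group $\mathrm{GL}_1(K)$, with $b$ in the role of $\Pi$ and $c=\theta(b)$. The character $\eta\circ N$ is tame whenever $\eta$ is. So, for any $b$ satisfying (3), equation (2) becomes
$$
\eta(Nb)\;\lambda_{K/F}\,\theta(b)\,\psi_K(b^{-1})=\eta(\det\Pi)\;\zeta
\qquad\text{for all tame }\eta. \tag{4}
$$

**Step 2: vary $\eta$.** Dividing (4) by its case $\eta=1$ gives $\eta(Nb)=\eta(\det\Pi)$ for all tame $\eta$. Hence
$$
(-1)^{n-1}Nb\in\varpi(1+\mathfrak p).
$$
The minimal polynomial of $b$ over $F$ is Eisenstein of degree $n$, with constant term $(-1)^nNb$. Evaluating it at $b$ gives
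$$
b^n\equiv(-1)^{n-1}Nb\equiv\varpi\pmod{\mathfrak p_K^{n+1}}.
$$
So $\varpi/b^n\in1+\mathfrak p_K$. As $p\nmid n$, Hensel's lemma gives $u\in1+\mathfrak p_K$ with $u^n=\varpi/b^n$. Replacing $b$ by $bu$, we obtain $b^n=\varpi$.

Now $b\mapsto\varpi_E$ defines an $F$-isomorphism $K\to E$. Transporting $\theta$ along it does not change the induced representation, so we may assume $K=E$ and $b=\varpi_E$.

**Step 3: read off $\theta$.** Equation (3) is the first condition in (1). Since $\operatorname{Tr}\varpi_E^{-1}=\operatorname{tr}\Pi^{-1}=0$, equation (4) with $\eta=1$ gives $\theta(\varpi_E)=\zeta\lambda_{E/F}^{-1}$, which is the second. Finally $\det\sigma=\omega$ by (A), so (C) gives
$$
\theta|_{F^\times}=\omega\,\varkappa_{E/F}^{-1}, \tag{5}
$$
which contains the third. Hence $\theta=\xi$ and $\sigma\cong\operatorname{Ind}_{E/F}\xi$. $\blacksquare$

## 6. Consequences

The following statements are known [AL, BH14, Xu]. None was used above, and each now follows quickly. Parts (c) and (d) also use the injectivity of the correspondence.

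**Corollary.** *Let $n\ge2$ and $p\nmid n$, and let $\pi'$ be an irreducible supercuspidal representation of $G$.*

(a) *The representation $\operatorname{Ind}_{E/F}\xi$ is irreducible.*

(b) *We have $\lambda_{E/F}^n=\varkappa_{E/F}(\varpi)$.*

(c) *If $\pi'$ has central character $\omega$ and $\varepsilon(s,\eta\pi',\psi)=\varepsilon(s,\eta\pi,\psi)$ for all tame $\eta$, then $\pi'\cong\pi$.*

(d) *If $\pi'$ has Swan conductor one, that is, if $\varepsilon(s,\pi',\psi)$ is a constant times $q^{-s}$, then $\pi'$ is simple supercuspidal.*

*Proof.* (a) This follows from the theorem and (A).

(b) Evaluating (5) at $\varpi=\varpi_E^n$ gives $\zeta^n\lambda_{E/F}^{-n}=\omega(\varpi)\varkappa_{E/F}(\varpi)^{-1}$. Now use $\zeta^n=\omega(\varpi)$.

(c) The parameter of $\pi'$ has every property of $\sigma$ used in §5. So it too is $\operatorname{Ind}_{E/F}\xi$.

(d) Write the parameter of $\pi'$ as $\operatorname{Ind}_{K/F}\theta$. As in Step 1, $K/F$ is totally ramified and (3) holds for some uniformizer $b$. Take $\varpi=(-1)^{n-1}Nb$, and rescale $b$ as in Step 2 so that $b^n=\varpi$.

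Put $\zeta=\lambda_{K/F}\theta(b)$ and $\omega=\varkappa_{K/F}\cdot\theta|_{F^\times}$. The character $\omega$ is tame, because $K/F$ is tamely ramified and $1+\mathfrak p\subset1+\mathfrak p_K^2$. By (b), $\zeta^n=\omega(\varpi)$. By the theorem, the simple supercuspidal attached to $(\varpi,\omega,\zeta)$ has the same parameter as $\pi'$. $\square$

## References

[AL] M. Adrian and B. Liu, *The local Langlands correspondence for simple supercuspidal representations of $\mathrm{GL}_n(F)$*, arXiv:1310.2585 (the version discussed here). See also *Some results on simple supercuspidal representations of $\mathrm{GL}_n(F)$*, J. Number Theory 160 (2016).

[BF] C. J. Bushnell and A. Fröhlich, *Non-abelian congruence Gauss sums and $p$-adic simple algebras*, Proc. London Math. Soc. (3) 50 (1985).

[BH05] C. J. Bushnell and G. Henniart, *The essentially tame local Langlands correspondence*, I, J. Amer. Math. Soc. 18 (2005); II, Compos. Math. 141 (2005).

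[BH06] C. J. Bushnell and G. Henniart, *The Local Langlands Conjecture for $\mathrm{GL}(2)$*, Grundlehren Math. Wiss. 335, Springer, 2006.

[BH14] C. J. Bushnell and G. Henniart, *Langlands parameters for epipelagic representations of $\mathrm{GL}_n$*, Math. Ann. 358 (2014); arXiv:1302.4304.

[BK] C. J. Bushnell and P. C. Kutzko, *The Admissible Dual of $\mathrm{GL}(N)$ via Compact Open Subgroups*, Ann. of Math. Studies 129, 1993.

[Bu] C. J. Bushnell, *Hereditary orders, Gauss sums and supercuspidal representations of $\mathrm{GL}_N$*, J. Reine Angew. Math. 375/376 (1987).

[GJ] R. Godement and H. Jacquet, *Zeta Functions of Simple Algebras*, Lecture Notes in Math. 260, Springer, 1972.

[GR] B. H. Gross and M. Reeder, *Arithmetic invariants of discrete Langlands parameters*, Duke Math. J. 154 (2010).

[He] G. Henniart, *Une preuve simple des conjectures de Langlands pour $\mathrm{GL}(n)$ sur un corps $p$-adique*, Invent. Math. 139 (2000).

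[HT] M. Harris and R. Taylor, *The Geometry and Cohomology of Some Simple Shimura Varieties*, Ann. of Math. Studies 151, 2001.

[IT] N. Imai and T. Tsushima, *Local Galois representations of Swan conductor one*, arXiv:1509.02960.

[KL] A. Knightly and C. Li, *Simple supercuspidal representations of $\mathrm{GL}(n)$*, Taiwanese J. Math. 19 (2015).

[Ko] H. Koch, *Classification of the primitive representations of the Galois group of local fields*, Invent. Math. 40 (1977).

[LR] J. Lansky and A. Raghuram, *On the correspondence of representations between $\mathrm{GL}(n)$ and division algebras*, Proc. Amer. Math. Soc. 131 (2003).

[LRS] G. Laumon, M. Rapoport and U. Stuhler, *$\mathcal D$-elliptic sheaves and the Langlands correspondence*, Invent. Math. 113 (1993).

[LS] D. C. Luo and S. Stevens, *The local Langlands correspondence for middle supercuspidal representations of $p$-adic $\mathrm{GL}(2n)$*, arXiv:2608.20225.

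[Mi] Y. Mieda, *Geometric approach to the explicit local Langlands correspondence*, arXiv:1605.00511.

[Mo] A. Moy, *Local constants and the tame Langlands correspondence*, Amer. J. Math. 108 (1986).

[Xu] P. Xu, *A remark on the simple cuspidal representations of $\mathrm{GL}(n,F)$*, arXiv:1310.3519.
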